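# TUSNÁDY'S INEQUALITY WITH THE BEST CONSTANTS

Claude

*Autonomous unpublished manuscript*

We prove that the quantile coupling of $X\sim\mathrm{Bin}(n,1/2)$ with $Y=n/2+\sqrt n\,Z/2$ satisfies $|X-Y|\le 1/2+Z^2/8$, and that neither constant can be reduced. The inequality comes from a sharper form of the Carter–Pollard approximation to Binomial tails, which also settles a conjecture of Reiczigel, Rejtő and Tusnády. A log-concavity argument carries the conjectured bound over to every $\mathrm{Bin}(n,p)$.

**1. Introduction.** The Hungarian construction of Komlós, Major and Tusnády (1975) is built from many copies of one coupling. Let $Z$ be standard normal, with density $\phi$ and tail function $\bar\Phi=1-\Phi$, and put $Y=n/2+\sqrt n\,Z/2$. Define the cutpoints $\beta_k=n/2+\sqrt n\,z_k/2$ by
$$\bar\Phi(z_k)=\mathbb P\{\mathrm{Bin}(n,1/2)\ge k\},$$
and set $X=k$ when $\beta_k<Y\le\beta_{k+1}$. Tusnády (1977) found that
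$$|X-n/2|\le|Y-n/2|+1\qquad\text{and}\qquad|X-Y|\le1+Z^2/8.$$
Bretagnolle and Massart (1989) published a proof, and Massart (2002) lowered the additive constant to $3/4$.

Carter and Pollard (2004) approximated the whole Binomial tail, for $n\ge28$ and $n/2<k<n$, with relative error $O(n^{-1}\log n)$. They deduced a formula for $\beta_k$ with error $O(|k/n-1/2|+n^{-1/2}\log n)$, and a cubic bound for $|X-Y|$ with unspecified constants. Ouimet (2022), pursuing Massart's suggestion that the additive constant should be $1/2+O(n^{-1/2})$, obtained $1/2+o(1)$ for very large $n$ and $|Z|\le\sqrt{\log n}$.

A second line of work uses the signed root of the likelihood ratio. With $q=1-p$, define the increasing function
$$W_p(\xi)=\operatorname{sgn}(\xi-np)\Big(2\xi\log\frac{\xi}{np}+2(n-\xi)\log\frac{n-\xi}{nq}\Big)^{1/2}\qquad\text{for }0\le\xi\le n.$$
Zubkov and Serov (2013), completing an argument of Alfers and Dinges (1984), proved that
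$$(1)\qquad\bar\Phi(W_p(k))<\mathbb P\{\mathrm{Bin}(n,p)\ge k\}<\bar\Phi(W_p(k-1))\qquad\text{for }1\le k\le n.$$
(The lower bound at $k=n$ and the upper bound at $k=1$ follow directly from $\bar\Phi(s)\le\frac12e^{-s^2/2}$ for $s\ge0$.) There is therefore a unique $\delta_{n,k}(p)$ in $(-1/2,1/2)$ for which
$$\mathbb P\{\mathrm{Bin}(n,p)\ge k\}=\bar\Phi\big(W_p(k-\tfrac12-\delta_{n,k}(p))\big).$$
When $p=1/2$ we write simply $W$ and $\delta_{n,k}$. On numerical evidence, Reiczigel, Rejtő and Tusnády (2011) conjectured that $0<\delta_{n,k}<0.0518$ for even $n$ and $k>n/2$, the worst case being $n=k=10$. Inequality (1) establishes the weaker of their two conjectures. We know of no earlier proof of this sharper one.

To state our results, put
$$x=k-\tfrac12,\qquad y=n-x,\qquad d=x-y,\qquad\varepsilon=d/n,\qquad u=d/\sqrt n.$$
By symmetry, only $d\ge0$ matters when $p=1/2$. Following Carter and Pollard, define
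$$\gamma(\varepsilon)=\sum_{j\ge0}\frac{\varepsilon^{2j}}{(2j+3)(2j+4)},\qquad S(\varepsilon)=\sqrt{1+2\varepsilon^2\gamma(\varepsilon)}.$$
Then $f(\varepsilon):=\varepsilon S(\varepsilon)$ has square $(1+\varepsilon)\log(1+\varepsilon)+(1-\varepsilon)\log(1-\varepsilon)$, and
$$w:=W(x)=\sqrt n\,f(\varepsilon)=uS(\varepsilon).$$
Write $L(\varepsilon)=\log S(\varepsilon)$. Define the Stirling remainders $\lambda$ and $\mu$ by
$$\Gamma(s+1)=\sqrt{2\pi s}\,s^se^{-s+\lambda(s)},\qquad\Gamma(s+\tfrac12)=\sqrt{2\pi}\,s^se^{-s-\mu(s)},$$
and put $\kappa=2\mu(n/2)+\lambda(n)$ and $\Delta=\mu(x)+\mu(y)-2\mu(n/2)$.

THEOREM 1. *For all $n\ge1$ and $(n+1)/2\le k\le n$,*
$$\mathbb P\{X\ge k\}=\bar\Phi(\varepsilon\sqrt n)\exp\big(-n\varepsilon^4\gamma(\varepsilon)+\kappa+\Delta-r\big),$$
*where*
$$\frac1{2d^2+10n+5}<r<\min\Big\{\frac1{4n},\ \frac1{d^2+2n}\Big\}.$$

The error has a known sign and is of exact order $1/(n+d^2)$. In the large deviation range it is $O(n^{-2})$. For comparison, the Mills ratio approximation of McKay (1989), which covers all $p$, has relative error $O(n^{-1/2})$ at $p=1/2$.

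THEOREM 2. *For $(n+1)/2<k\le n$,*
$$0<\delta_{n,k}\le\delta^*:=\delta_{10,10}=0.051798\ldots,$$
*with equality only for $n=k=10$. Moreover $\delta_{n,k}<\varepsilon/8$.*

This is the conjecture of Reiczigel, Rejtő and Tusnády, for both parities of $n$ and with the exact constant. It leads to the following form of Tusnády's inequality.

THEOREM 3. *For all $n\ge1$ and $(n+1)/2\le k\le n$,*
$$(2)\qquad\frac{d^3}{24n^2}-\frac d{6n}\le\beta_k-k+\frac12\le\frac{\sqrt{\log4}-1}2\,\frac{d^3}{n^2}.$$
*For all $n\ge1$, almost surely,*
$$(3)\qquad|X-Y|\le\frac12+\frac{Z^2}8,$$
$$(4)\qquad|X-Y|\le\frac12+\frac1{\sqrt n}\max\Big\{\frac17,\ \frac{2|Z|^3}{27}\Big\},$$
$$(5)\qquad|X-n/2|\le|Y-n/2|+\frac12+\min\Big\{\delta^*,\ \frac1{7\sqrt n}\Big\}.$$
*Both cubic coefficients in (2), both constants in (3), and the constant $2/27$ in (4) are best possible.*

Inequality (2) is Carter and Pollard's inequality (5), with the logarithmic term removed and the best cubic coefficients. Inequality (4) confirms Massart's suggestion for all $n$ and $Z$. Some excess over $1/2$ is unavoidable in (5), as $n=2$ shows, but in (3) the quadratic term absorbs it.

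THEOREM 4. *Let $1\le k\le n$.*

(i) *The map $p\mapsto\delta_{n,k}(p)$ is a strictly increasing bijection from $(0,1)$ onto $(-1/2,1/2)$. Consequently*
$$\mathbb P\{\mathrm{Bin}(n,p)\ge k\}\le\bar\Phi\big(W_p(k-\tfrac12-\delta^*)\big)\qquad\text{for }p\le1/2,$$
$$\mathbb P\{\mathrm{Bin}(n,p)\ge k\}\ge\bar\Phi\big(W_p(k-\tfrac12+\delta^*)\big)\qquad\text{for }p\ge1/2,$$
*and $\delta^*$ cannot be reduced in either inequality.*

(ii) *There is a universal constant $C$ such that, for all $p$ in $(0,1)$,*
$$\left|\delta_{n,k}(p)-\frac{\log\big(W_p(x)\sqrt{npq}/(x-np)\big)}{\log\big(xq/(yp)\big)}\right|\le\frac Ck+\frac C{n-k+1},$$
*the ratio being defined by continuity at $x=np$.*

Part (i) almost halves the interval in (1) for every Binomial distribution. The main term in (ii) is a form of the $r^*$ adjustment of Barndorff-Nielsen (1986). Györfi, Harremoës and Tusnády (2012) obtained a correction of this type for fixed $p$ and $k/n$. The new feature is uniformity in all three parameters.

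Theorems 1 and 4 together locate every cutpoint to within $O(1/n)$.

THEOREM 5. *Uniformly over $(n+1)/2<k\le n$,*
$$\beta_k=\frac n2+\frac n2\,\varepsilon S(\varepsilon)-\frac{L(\varepsilon)+\Delta}{2\varepsilon S(\varepsilon)}+O(1/n).$$

We have not optimized the constants $1/6$ in (2) and $1/7$ in (4) and (5), nor computed the constants in Theorems 4(ii) and 5. The proof of Theorem 2 uses the numerical values of sixteen normal quantiles, which are tabulated in Section 5.3.

**2. Outline of the method.** As in Carter and Pollard (2004), the starting point is the beta integral
$$\mathbb P\{\mathrm{Bin}(n,p)\ge k\}=\frac{n!}{\Gamma(x+\frac12)\Gamma(y+\frac12)}\int_0^pt^{x-1/2}(1-t)^{y-1/2}\,dt.$$
We center at the half-integer $x$ and, for $p=1/2$, substitute $t=(1-\tanh\theta)/2$. The integral becomes $2^{-n}I(d)$, where
$$I(d)=\int_0^\infty e^{-d\theta}\operatorname{sech}^{n+1}\theta\,d\theta.$$
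Since $2^{-n}n^nx^{-x}y^{-y}=e^{-w^2/2}$, we get the exact formula
$$(6)\qquad\mathbb P\{X\ge k\}=e^{\kappa+\Delta}\sqrt n\,\phi(w)I(d).$$
The same calculation for the symmetric beta distribution, $x=y=n/2$, gives
$$(7)\qquad I(0)=e^{-\kappa}\sqrt{\pi/(2n)}$$
for either parity of $n$.

In (6), the integral depends on $k$ only as a Laplace transform. We compare it with the Gaussian transforms
$$J_m(d)=\int_0^\infty e^{-d\theta-m\theta^2/2}\,d\theta=m^{-1/2}R(d/\sqrt m),$$
where $R=\bar\Phi/\phi$ is the Mills ratio. The comparison counts sign changes, in the manner of Karlin and Novikoff (1963). It is exact at $d=0$, which matters because the margin in the inequality $\delta_{n,k}>0$ vanishes there.

We also need bounds for $\kappa$ and $\Delta$. Binet's formula states that
$$\lambda(s)=\int_0^\infty e^{-st}\Big(\frac{\coth(t/2)}{2t}-\frac1{t^2}\Big)dt,$$
and it gives $0<\lambda(s)<1/(12s)$. By the duplication formula,
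$$\mu(s)=\lambda(s)-\lambda(2s)=\int_0^\infty e^{-st}\,\frac1{t^2}\Big(1-\frac{t/2}{\sinh(t/2)}\Big)dt.$$
The factor multiplying $e^{-st}$ here lies in $(0,1/24)$, and $e^{-xt}+e^{-yt}\ge2e^{-nt/2}$. Hence
$$(8)\qquad0<\kappa<\frac1{4n},\qquad0\le\Delta\le\frac{\varepsilon^2}{6n(1-\varepsilon^2)}=\frac{\varepsilon^2}{12y(1+\varepsilon)}.$$

**3. The Mills ratio.** Put $M_j(s)=\int_0^\infty t^je^{-st-t^2/2}\,dt$, so that $R=M_0$.

LEMMA 1. *For $s\ge0$:*

(i) *$R(s)$ is strictly decreasing and $sR(s)$ is increasing;*

(ii) *$s\le1/R(s)\le\sqrt{s^2+2}$;*

(iii) *$2/(s^2+5)\le M_2(s)/M_0(s)\le2/(s^2+2)$.*

PROOF. Integration by parts gives $sM_0+M_1=1$ and $sM_j+M_{j+1}=jM_{j-1}$ for $j\ge1$. Thus $R'=-M_1$ and $(sR)'=M_2$, which proves (i).

Next, $1/R=s+M_1/M_0$, and $M_1^2\le M_0M_2$ by the Cauchy–Schwarz inequality. Therefore
$$R^{-2}\le s^2+2(1-M_2/M_0)+M_2/M_0\le s^2+2,$$
which proves (ii). Finally, $2M_0=(s^2+2)M_2+sM_3$ and $0\le sM_3\le3M_2$, which proves (iii). □

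**4. Proof of Theorem 1.** Put $\nu=ne^{2\kappa}$. By (7), $J_\nu(0)=I(0)=e^{-\kappa}J_n(0)$.

LEMMA 2. *We have $n+\frac12<\nu<n+1$ and, for $d\ge0$,*
$$J_{n+1}(d)<I(d)\le J_\nu(d)\qquad\text{and}\qquad I(d)\ge e^{-\kappa}J_n(d).$$

PROOF. The inequality $\operatorname{sech}\theta>e^{-\theta^2/2}$ for $\theta>0$ gives $I(d)>J_{n+1}(d)$. Taking $d=0$ shows that $\nu<n+1$. Evaluation of $I(0)$ as a beta function gives $\nu=2\Gamma(\frac n2+1)^2/\Gamma(\frac n2+\frac12)^2$. The bound $\nu>n+\frac12$ is then Watson's (1959) inequality $\Gamma(s+1)/\Gamma(s+\frac12)>\sqrt{s+1/4}$ at $s=n/2$.

Now let $d>0$. For $0<m<n+1$, the function
$$\chi_m(\theta)=m\theta^2/2-(n+1)\log\cosh\theta$$
starts at zero, decreases, and then increases to infinity, because $\theta^{-1}\tanh\theta$ decreases from 1 to 0.

With $m=\nu$, it follows that $\operatorname{sech}^{n+1}\theta-e^{-\nu\theta^2/2}$ is first negative and then positive. Its integral is zero and $e^{-d\theta}$ is decreasing, so $I(d)\le J_\nu(d)$.

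With $m=n$, consider
$$D(\theta)=\operatorname{sech}^{n+1}\theta-e^{-\kappa-n\theta^2/2}.$$
This function has integral zero and has the sign of $\chi_n+\kappa$. It is therefore negative on some interval $(\theta_1,\theta_2)$ and nonnegative elsewhere.

To bound its first moment, use Lazarević's inequality $\theta\le\sinh\theta\,(\cosh\theta)^{-1/3}$. (The right side has derivative $\frac23\cosh^{2/3}\theta+\frac13\cosh^{-4/3}\theta\ge1$.) We obtain
$$\int_0^\infty\theta D(\theta)\,d\theta\le\frac1{n+1/3}-\frac{e^{-\kappa}}n<0,$$
because $e^\kappa<e^{1/(4n)}<1+1/(3n)$.

Let $a-b\theta$ be the line that agrees with $e^{-d\theta}$ at $\theta_1$ and $\theta_2$, so that $b>0$. By convexity, $(e^{-d\theta}-a+b\theta)D(\theta)\ge0$ for all $\theta\ge0$. Hence
$$I(d)-e^{-\kappa}J_n(d)=\int_0^\infty e^{-d\theta}D(\theta)\,d\theta\ge-b\int_0^\infty\theta D(\theta)\,d\theta>0.\qquad\square$$

Since $\sqrt n\,\phi(w)J_n(d)=\bar\Phi(u)\exp(-n\varepsilon^4\gamma(\varepsilon))$, formula (6) is the formula of Theorem 1 with $r=\log(J_n(d)/I(d))$. Lemma 2 gives $r\le\kappa<1/(4n)$ and
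$$\log\frac{J_n(d)}{J_{n+1/2}(d)}<r<\log\frac{J_n(d)}{J_{n+1}(d)}.$$
By Lemma 1(iii),
$$\frac1{d^2+5m}\le-\frac{\partial}{\partial m}\log J_m(d)=\frac{M_2(d/\sqrt m)}{2mM_0(d/\sqrt m)}\le\frac1{d^2+2m}.$$
Integration over $m$ completes the proof. □

For the next section, we record another consequence of (6) and Lemma 2:
$$(9)\qquad e^\Delta\phi(w)R(u)\le\mathbb P\{X\ge k\}\le e^\Delta\phi(w)R(ue^{-\kappa}).$$

**5. Proof of Theorem 2.** Here $d\ge1$, so $w>u$. The left side of (9) then exceeds $\phi(w)R(w)=\bar\Phi(W(x))$, and therefore $\delta_{n,k}>0$. The upper bounds rest on the following criterion.

LEMMA 3. *Let $d\ge1$ and $0<c<1$. Then $\delta_{n,k}<c/2$ provided that*
$$(10)\qquad\Delta+\big[L(\varepsilon)+\kappa-c/d\big]^+<c\operatorname{artanh}\Big(\varepsilon-\frac c{2n}\Big).$$

PROOF. Put $w'=W(x-c/2)=\sqrt n\,f(\varepsilon-c/n)$. Because $S$ is increasing, $0<w'\le u\exp(L(\varepsilon)-c/d)$. Lemma 1(i) gives
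$$\frac{R(ue^{-\kappa})}{R(w')}\le\max\Big\{1,\frac{w'}{ue^{-\kappa}}\Big\}\le\exp\big([L(\varepsilon)+\kappa-c/d]^+\big).$$
Also $(f^2)'=2\operatorname{artanh}$, which is convex on $[0,1)$, so
$$\log\frac{\phi(w')}{\phi(w)}=n\int_{\varepsilon-c/n}^\varepsilon\operatorname{artanh}t\,dt\ge c\operatorname{artanh}\Big(\varepsilon-\frac c{2n}\Big).$$
Thus (9) and (10) imply $\mathbb P\{X\ge k\}<\bar\Phi(w')$. □

5.1. *An auxiliary function.* We claim that
$$A(\varepsilon)=\tfrac1{10}\operatorname{artanh}\varepsilon-L(\varepsilon)$$
is increasing on $[0,1)$. We have $L'=(\varepsilon^2\gamma)'/S^2$ and $S^2\ge1+\varepsilon^2/6$. The series
$$(\varepsilon^2\gamma)'=\tfrac16\varepsilon+\tfrac2{15}\varepsilon^3+\tfrac3{28}\varepsilon^5+\cdots$$
has decreasing coefficients, so
$$(1-\varepsilon^2)(\varepsilon^2\gamma)'\le\varepsilon/6-\varepsilon^3/30-\varepsilon^5/40.$$
Hence $A'>0$ wherever $12-20\varepsilon+2\varepsilon^2+4\varepsilon^3+3\varepsilon^5>0$. This polynomial is convex on $[0,1]$. At $\varepsilon=5/6$ its value exceeds $0.24$ and its slope lies in $(-1.1,0)$, so its tangent there is positive on $[0,1]$. The claim follows.

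Direct evaluation gives $A(1/2)=0.0322\ldots$ and $\gamma(1/2)<0.093$. Since $L\le\varepsilon^2\gamma$, we conclude that
$$(11)\qquad A(\varepsilon)\ge0.0535\,\varepsilon\quad\text{for }\varepsilon\le\tfrac12,\qquad A(\varepsilon)>0.032\quad\text{for }\varepsilon\ge\tfrac12.$$

5.2. *The case $k\le n-1$.* We verify (10) with $c=1/10$, which gives $\delta_{n,k}<1/20$. Here $y\ge3/2$, so $1/n\le(1-\varepsilon)/3$. Also $1/n\le\varepsilon$.

By (8), $\Delta\le\varepsilon/36$, whereas the right side of (10) is at least $0.095\,\varepsilon$. This disposes of the case where the positive part vanishes.

In the other case, use (8) together with
$$\operatorname{artanh}\Big(\varepsilon-\frac c{2n}\Big)\ge\operatorname{artanh}\varepsilon-\frac c{2n(1-\varepsilon^2)}.$$
It then suffices to show that $A(\varepsilon)>T/n$, where
$$T=\frac{\varepsilon^2}{6(1-\varepsilon^2)}+\frac14-\frac1{10\varepsilon}+\frac1{200(1-\varepsilon^2)}.$$
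This is clear if $T\le0$. If $T>0$, the bound $\varepsilon^2/(1+\varepsilon)\le\varepsilon/2$ gives
$$\frac Tn\le\frac{(1-\varepsilon)T}3\le T^*:=\frac7{60}+\frac1{600(1+\varepsilon)}-\frac\varepsilon{18}-\frac1{30\varepsilon}.$$
By the arithmetic–geometric mean inequality,
$$T^*-0.0535\,\varepsilon\le\frac{71}{600}-2\sqrt{\frac{0.109}{30}}<0\qquad\text{for }\varepsilon\le\tfrac12,$$
$$T^*\le\frac7{60}+\frac1{900}-\frac2{\sqrt{540}}<0.032\qquad\text{for }\varepsilon\ge\tfrac12.$$
Comparison with (11) finishes this case.

5.3. *The case $k=n$.* Put
$$H_n(b)=b\log\frac nb+(n-b)\log\frac n{n-b},$$
which increases in $b$ for $b<n/2$. Then $W(n-b)^2=2n\log2-2H_n(b)$.

Fix $b=0.5517$ and abbreviate $H_n(b)$ to $H$. By Lemma 1(ii), the inequality $\bar\Phi(W(n-b))>2^{-n}$, which is equivalent to $\delta_{n,n}<0.0517$, holds whenever
$$B(n):=2H-\log\big(2\pi(2n\log2-2H+2)\big)>0.$$

Treat $n\ge18$ as a real variable. Differentiation shows that $B'(n)\ge0$ if
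$$(\partial H/\partial n)(2n\log2-2H+3)\ge\log2.$$
As $\partial H/\partial n=\log(n/(n-b))\ge b/n$, it is enough to have
$$(2H-3)/n\le(2-1/b)\log2=0.1299\ldots.$$
This holds because $H\le b\log(en/b)$ gives $(2H-3)/n\le(1.11\log n-1.24)/n<0.11$ for $n\ge18$. At $n=18$ we have $H=2.46589\ldots$ and $B(18)=0.0019\ldots>0$. Thus $\delta_{n,n}<0.0517$ for all $n\ge18$.

For the remaining $n$, solve
$$H_n(\tfrac12+\delta_{n,n})=n\log2-z_n^2/2,\qquad\text{where }z_n=\bar\Phi^{-1}(2^{-n}).$$
The rounded values are as follows.

| $n$ | $z_n$ | $\delta_{n,n}$ | $n$ | $z_n$ | $\delta_{n,n}$ |
|---|---|---|---|---|---|
| 2 | 0.674490 | 0.03234 | 10 | 3.097269 | 0.05180 |
| 3 | 1.150349 | 0.04238 | 11 | 3.297193 | 0.05177 |
| 4 | 1.534121 | 0.04686 | 12 | 3.487104 | 0.05168 |
| 5 | 1.862732 | 0.04917 | 13 | 3.668329 | 0.05156 |
| 6 | 2.153875 | 0.05045 | 14 | 3.841931 | 0.05141 |
| 7 | 2.417559 | 0.05117 | 15 | 4.008773 | 0.05124 |
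| 8 | 2.660067 | 0.05155 | 16 | 4.169569 | 0.05106 |
| 9 | 2.885635 | 0.05174 | 17 | 4.324919 | 0.05087 |

The maximum is at $n=10$. There $z_{10}\approx3.09726908$, and $10\log2-z_{10}^2/2\approx2.1349339$ lies between $H_{10}(0.551798)\approx2.1349321$ and $H_{10}(0.551799)\approx2.1349350$. Hence $0.051798<\delta^*<0.051799$.

5.4. *The bound $\varepsilon/8$.* If $\varepsilon\ge0.42$, then $\varepsilon/8>\delta^*$. If $\varepsilon<0.42$, then $k\le n-1$, and we apply Lemma 3 with $c=\varepsilon/4$. Now $c/d=1/(4n)>\kappa$, so the left side of (10) is at most $\varepsilon^2(1/18+0.093)<0.15\,\varepsilon^2$. The right side is at least $7\varepsilon^2/32$. □

**6. Proof of Theorem 3.** Put $s_1=S(1)-1=\sqrt{\log4}-1$. For $0\le t\le1$,
$$(12)\qquad t+t^3/12\le f(t)\le t+s_1t^3.$$
The lower bound follows from $S^2\ge1+t^2/6+t^4/15$. The upper bound is equivalent to $2\gamma(t)\le2s_1+s_1^2t^2$. This holds at $t=0$ and $t=1$, and $\gamma$ is a convex function of $t^2$.

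6.1. *The cutpoints.* Write $\delta=\delta_{n,k}$, which is zero when $d=0$. Then $\beta_k=\frac n2+\frac n2f(\varepsilon-2\delta/n)$ with $0\le\delta\le\varepsilon/8$. The upper bound in (2) is immediate from (12). For the lower bound,
$$\beta_k-x\ge-\delta+\frac{n\varepsilon^3}{24}\Big(1-\frac1{4n}\Big)^3\ge\frac{n\varepsilon^3}{24}-\frac\varepsilon8-\frac{\varepsilon^3}{32}\ge\frac{n\varepsilon^3}{24}-\frac\varepsilon6.$$
In particular, maximizing over $\varepsilon$,
$$(13)\qquad x-\beta_k\le\min\Big\{\delta,\ \frac2{9\sqrt{3n}}\Big\}\le\min\Big\{\delta^*,\ \frac1{7\sqrt n}\Big\}.$$

If $n\to\infty$ with $d/n\to t>0$, then $(\beta_k-x)n^2/d^3\to(f(t)-t)/(2t^3)$. This limit equals $s_1/2$ at $t=1$ and tends to $1/24$ as $t\to0$. So both cubic coefficients are sharp.

6.2. *Upper bounds for $X-Y$.* By symmetry we may assume $Z>0$, so that $X=k\ge n/2$. If $k=n/2$, then $X-Y<0$. Otherwise $X-Y<\frac12+x-\beta_k$. Inequality (13) then gives (5) and one side of (4).

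For (3), it suffices to show that $x-\beta_k\le z_k^2/8$, because $Z>z_k\ge0$. This is trivial for $d=0$. For $d\ge2$,
$$z_k^2\ge(d-2\delta^*)^2/n\ge\varepsilon>8\delta\ge8(x-\beta_k).$$

For $d=1$, the integer $n$ is even and
$$2\Phi(z_k)-1=\mathbb P\{X=n/2\}=e^{-\kappa}\sqrt{2/(\pi n)},$$
since $\kappa=2\lambda(n/2)-\lambda(n)$. Put $\zeta=(1-1/(6n))/\sqrt n$, so that $0.84/n\le\zeta^2\le1/2$. Then
$$\int_0^\zeta e^{-t^2/2}dt\le\zeta\Big(1-\frac{\zeta^2}6+\frac{\zeta^4}{40}\Big)\le\zeta\Big(1-\frac1{8n}\Big)\le\frac{1-1/(4n)}{\sqrt n}<\frac{e^{-\kappa}}{\sqrt n}=\int_0^{z_k}e^{-t^2/2}dt.$$
Thus $z_k>\zeta$, and $x-\beta_k=(1-\sqrt n\,z_k)/2<1/(12n)<z_k^2/8$.

6.3. *Upper bounds for $Y-X$.* Still with $Z>0$ and $X=k$, put $s=Z/\sqrt n$. Let $t=f^{-1}(s)$ if $s<f(1)$, and $t=1$ otherwise.

We have $n(1+t)/2\le k+\frac12$. This is trivial if $k=n$. If $k<n$, it follows from $Z\le z_{k+1}\le W(k+\frac12)$, which is the lower bound in Theorem 2. Therefore
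$$Y-X\le\tfrac12+\tfrac n2(s-t),$$
and (3) and (4) will follow from
$$(14)\qquad s-t\le\min\{s^2/4,\ 4s^3/27\}.$$

For $t=1$, inequality (14) holds because $(s-1)/s^2$ and $(s-1)/s^3$ have maxima $1/4$ and $4/27$.

For $t<1$, we have $s<27/16$, so only the cubic bound needs proof. With $S=S(t)$,
$$\frac{s-t}{s^3}=\frac{S-1}{t^2S^3}.$$
If $t^2\le3/4$, this ratio is at most $\gamma(\sqrt3/2)<0.13<4/27$. If $t^2>3/4$, it is at most $\frac43s_1/S(1)^3<4/27$, because $(S-1)/S^3$ increases on $[1,3/2]$. This proves (14).

For sharpness, note that $|X-Y|\to1/2$ as $Z\downarrow0$ when $n$ is odd. At $Z=2\sqrt n$ we have $X=n$ and $Y-X=n/2=Z^2/8$. At $Z=3\sqrt n/2$ we have $X=n$ and $Y-X=n/4=2Z^3/(27\sqrt n)$. Letting $n\to\infty$ shows that $1/8$ and $2/27$ cannot be reduced, whatever the additive constant. □

**7. Proof of Theorem 4.** We hold the argument of $W_p$ fixed and vary $p$, as Alfers and Dinges (1984) and Zubkov and Serov (2013) did at integer arguments.

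Fix $\delta$ in $(-1/2,1/2)$ and put
$$\xi=x-\delta,\qquad\alpha=\xi/n,\qquad\bar\alpha=1-\alpha,\qquad\sigma^2=n\alpha\bar\alpha,\qquad a=\log(\alpha/\bar\alpha).$$
Parametrize $p$ by $h=\log(p/q)-a$. Then $v=-W_p(\xi)$ increases from $-\infty$ to $\infty$ with $h$, vanishes at $h=0$, and satisfies
$$(15)\qquad v\frac{dv}{dh}=np-\xi=\sigma^2\frac{e^h-1}{\bar\alpha+\alpha e^h}.$$
Define $g=g(a,h)$ by
$$e^g=\frac{v\sqrt{npq}}{np-\xi}=\frac v{2\sigma\sinh(h/2)},\qquad g(a,0)=0.$$

LEMMA 4. *The function $g$ is concave in $h$. Each of its partial derivatives of order at least one is bounded on $\mathbb R^2$.*

PROOF. By (15), $v^2/2=\sigma^2\int_0^h(e^s-1)(\bar\alpha+\alpha e^s)^{-1}ds$. The substitution $e^s=(1+e^{t+h})/(1+e^t)$ gives
$$e^{2g}=2\int_{-\infty}^\infty\frac{(1+e^a)\,e^{2t+h}\,dt}{(1+e^t)(1+e^{t+h})(1+e^a+e^t+e^{a+t+h})}.$$
The logarithm of a sum of exponentials of affine functions is convex, so the integrand is log-concave in $(t,h)$. A marginal of a log-concave function is log-concave [Prékopa (1973)], which proves the first assertion.

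Every partial derivative of the logarithm of the integrand, of order at least one, is bounded. Each derivative of $g$ is a polynomial in averages of products of these derivatives, taken with respect to the normalized integrand. This proves the second assertion. □

Write $F(h)=\mathbb P\{\mathrm{Bin}(n,p)\ge k\}$ and $\ell(h)=\delta h+g(a,h)$. The beta integral gives $F'(h)=n!\,p^kq^{n-k+1}/((k-1)!(n-k)!)$. Also $dv/dh=e^{-g}\sqrt{npq}$ by (15). Hence
$$(16)\qquad F'(h)=Ke^{\ell(h)}\frac d{dh}\Phi(v),\qquad K=e^{\mu(x)+\mu(y)+\lambda(n)}\Big(1-\frac\delta x\Big)^x\Big(1+\frac\delta y\Big)^y.$$

7.1. *Monotonicity.* As $|h|\to\infty$, we have $v^2\asymp|h|$, so $g=-|h|/2+O(\log|h|)$. Thus $\ell$ is concave and tends to $-\infty$ in both directions.

The difference $F-\Phi(v)$ vanishes at $h=\pm\infty$. By (16), its derivative is therefore negative, then positive, then negative. So the difference has exactly one zero, and is negative to the left of it and positive to the right.

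The difference has the sign of $\delta_{n,k}(p)-\delta$. Since $\delta$ was arbitrary in $(-1/2,1/2)$, the map $p\mapsto\delta_{n,k}(p)$ is a strictly increasing bijection.

Theorem 2 and the symmetry $\delta_{n,n+1-k}(1-p)=-\delta_{n,k}(p)$ give $|\delta_{n,k}(1/2)|\le\delta^*$ for all $k$. The two inequalities in (i) follow. They are equalities for $n=10$ and $p=1/2$, at $k=10$ and $k=1$ respectively.

7.2. *The uniform approximation.* Below, $C$ denotes universal constants. Fix $p$, take $\delta=\delta_{n,k}(p)$, and let $h_0$ and $v_0$ be the corresponding values of $h$ and $v$. By symmetry, assume $h_0\ge0$.

The main term in (ii) is $-g(a,h_0)/h_0$, computed with $x$ in place of $\xi$. By Lemma 4, $g(a,h)/h=\int_0^1\partial_hg(a,sh)\,ds$ is bounded and Lipschitz on $\mathbb R^2$. We may therefore assume that $\min(x,y)$ exceeds a large constant. In that case $\sigma^2\asymp\min(x,y)$ and $|\log K|\le C\sigma^{-2}$. Replacing $x$ by $\xi$ moves $a$ and $h_0$ by at most $C\sigma^{-2}$, so it remains to prove
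$$(17)\qquad|\ell(h_0)/h_0|\le C\sigma^{-2}.$$

Regard $h$ and $\ell$ as functions of $v$, and give $v$ the standard normal distribution. From (16) and $F(h_0)=\Phi(v_0)$,
$$(18)\qquad\mathbb E\,e^\ell=\mathbb E(e^\ell\mid v>v_0)=1/K.$$
By (15), $|d(v^2/2)/dh|\ge\sigma^2(1-e^{-|h|})$. In particular, $|h|\le1+v^2/(2\sigma^2)$.

Suppose first that $h_0\ge1$. Since $R$ is decreasing, for $s\ge0$ we have
$$\mathbb P\{h>h_0+s\mid v>v_0\}\le e^{-\sigma^2s/2}.$$
As $|\ell'(h)|\le C$, it follows that $|\log\mathbb E(e^{\ell-\ell(h_0)}\mid v>v_0)|\le C\sigma^{-2}$. Together with (18), this gives (17).

Now suppose that $0\le h_0<1$. Put $\eta=v/\sigma$. The logarithm of
$$dh/d\eta=e^{g-h/2}(\bar\alpha+\alpha e^h)$$
vanishes at $h=0$, and its $h$-derivatives of each order are uniformly bounded. Hence $v_0\le C\sigma h_0$, and the third $\eta$-derivative of $e^\ell$ is bounded by $Ce^{C|h|}\le Ce^{C\eta^2}$.

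Since $\ell(0)=0$, the function $\psi(v)=(e^\ell-1)/v$ is smooth. Writing it as $\sigma^{-1}\int_0^1(de^\ell/d\eta)(s\eta)\,ds$, we obtain
$$|\psi'(v)-\psi'(0)|\le C\sigma^{-3}|v|e^{Cv^2/\sigma^2}.$$
Gaussian integration by parts, as in Stein's method, gives
$$\mathbb E(e^\ell-1)=\mathbb E\psi',\qquad\mathbb E(e^\ell-1\mid v>v_0)=\frac{\psi(v_0)}{R(v_0)}+\mathbb E(\psi'\mid v>v_0).$$
The two left sides are equal, by (18). Therefore, for large $\sigma$,
$$|\psi(v_0)|\le C\sigma^{-3}\Big(R(0)\,\mathbb E\big(|v|e^{Cv^2/\sigma^2}\big)+\frac1{\phi(v_0)}\int_{v_0}^\infty v\,e^{Cv^2/\sigma^2}\phi(v)\,dv\Big)\le C\sigma^{-3}.$$
The last step uses $v_0\le C\sigma$. Because $\ell(h_0)$ is bounded, $|\ell(h_0)/h_0|\le C\sigma|\psi(v_0)|$, and (17) follows. □

**8. Proof of Theorem 5.** Put $\zeta=w-(L(\varepsilon)+\Delta)/w$. The assertion is that $z_k=\zeta+O(n^{-3/2})$, and we may assume that $n$ is large.

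8.1. *The case $\varepsilon\le1/2$.* Theorem 4(ii) gives $\delta_{n,k}=L(\varepsilon)/(2\operatorname{artanh}\varepsilon)+O(1/n)$. On this range,
$$W'(x)=2\operatorname{artanh}(\varepsilon)/w=O(n^{-1/2})\qquad\text{and}\qquad W''=O(n^{-3/2}).$$
Hence $z_k=W(x-\delta_{n,k})=w-L(\varepsilon)/w+O(n^{-3/2})$. By (8), $\Delta/w=O(n^{-3/2})$ as well.

8.2. *The case $\varepsilon>1/2$.* Now $u$, $w$, $\zeta$ and $z_k$ are all of order $\sqrt n$, and $L(\varepsilon)+\Delta$ is bounded. By Lemma 1(ii), $\log R(s)=-\log s+O(s^{-2})$. Thus
$$\log\bar\Phi(\zeta)=\log\phi(w)+L(\varepsilon)+\Delta-\log w+O(1/n)=\log\phi(w)+\Delta-\log u+O(1/n).$$
By (9), the last expression equals $\log\bar\Phi(z_k)+O(1/n)$. Between $\zeta$ and $z_k$, the derivative $1/R$ of $-\log\bar\Phi$ is at least a constant multiple of $\sqrt n$. Therefore $z_k-\zeta=O(n^{-3/2})$. □

## REFERENCES

Alfers, D. and Dinges, H. (1984). A normal approximation for beta and gamma tail probabilities. *Z. Wahrsch. Verw. Gebiete* **65** 399–420.

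Barndorff-Nielsen, O. E. (1986). Inference on full or partial parameters based on the standardized signed log likelihood ratio. *Biometrika* **73** 307–322.

Bretagnolle, J. and Massart, P. (1989). Hungarian constructions from the nonasymptotic viewpoint. *Ann. Probab.* **17** 239–256.

Carter, A. and Pollard, D. (2004). Tusnády's inequality revisited. *Ann. Statist.* **32** 2731–2741.

Györfi, L., Harremoës, P. and Tusnády, G. (2012). Some refinements of large deviation tail probabilities. arXiv:1205.1005.

Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. *Pacific J. Math.* **13** 1251–1279.

Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

Massart, P. (2002). Tusnády's lemma, 24 years later. *Ann. Inst. H. Poincaré Probab. Statist.* **38** 991–1007.

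McKay, B. D. (1989). On Littlewood's estimate for the binomial distribution. *Adv. in Appl. Probab.* **21** 475–478.

Ouimet, F. (2022). An improvement of Tusnády's inequality in the bulk. *Adv. in Appl. Math.* **133**. arXiv:2010.15917.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

Reiczigel, J., Rejtő, L. and Tusnády, G. (2011). A sharpening of Tusnády's inequality. arXiv:1110.3627.

Tusnády, G. (1977). *A Study of Statistical Hypotheses.* Dissertation, Hungarian Academy of Sciences, Budapest. (In Hungarian.)

Watson, G. N. (1959). A note on gamma functions. *Edinburgh Math. Notes* **42** 7–9.

Zubkov, A. M. and Serov, A. A. (2013). A complete proof of universal inequalities for the distribution function of the binomial law. *Theory Probab. Appl.* **57** 539–544.
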